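# The Breakdown Frontier for Every Relaxation of Exogeneity

Claude

*Autonomous unpublished manuscript*

## Abstract

A sensitivity analysis begins by choosing how to measure departures from exogeneity, and each choice has needed its own identification analysis. We remove this choice for a binary treatment or instrument. Take any Borel restriction on the two potential responses that excludes no observation outright, and any distribution for the latent propensity score. We derive in closed form the smallest share of units that must violate the restriction. It is the largest vertical gap plus the largest horizontal gap between two ROC curves. One curve describes the confounding, and the other comes from a single isotonic regression. The formula gives sharp bounds on the share who benefit from treatment, and sharp identified sets in incomplete instrumental variable models, under every restriction on the latent propensity score. Outcomes and covariates are arbitrary. We also construct lower confidence bounds that hold in finite samples for all of these sensitivity models simultaneously.

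## 1 Introduction

A breakdown frontier separates the assumptions that support a conclusion from those that do not. Masten and Poirier (2020) computed such a frontier for the share of units who benefit from treatment. They used one model and one relaxation of random assignment, called $c$-dependence. They closed with two problems. The first is to carry the analysis to general models, such as those of Chesher and Rosen (2017). The second is to chart the space of relaxations, since a finding may be robust by one measure and fragile by another.

The second problem has grown since then. Researchers now bound odds ratios, divergences, variances of weights, and shares of confounded units. Masten, Poirier and Ren (2025) unify the relaxations that confine the latent propensity score to an interval, and they leave several others open.

This paper addresses both problems when the exogenous variable is binary.

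### The main result

We describe a model by the set $R$ of pairs of potential responses that it allows. A unit outside $R$ is an *exception*. If $R=\{y_1\le y_0\}$, the exceptions are the units who benefit. In an instrumental variable model they may be defiers, or units who violate exclusion.

We describe confounding by the entire law $\nu$ of the covariates and the latent propensity score. Each relaxation mentioned above is a set of such laws. The breakdown frontier is then a function $\mathrm{BF}(\nu)$: the smallest share of exceptions consistent with the data and $\nu$.

Theorem 1 computes this function. Regress the treatment on the data, subject to the order constraints induced by $R$. The fitted values have an ROC curve, and so does $\nu$. Within each covariate cell,

$$
\text{smallest share of exceptions}=\text{largest vertical gap}+\text{largest horizontal gap}
$$

between the two curves. One fitted curve therefore determines the result of every such sensitivity analysis. It also determines exactly when one study is more robust than another by all of these measures.

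The special case with no exceptions is a form of the least favorable pair theorem of Huber and Strassen (1973). To our knowledge, the formula for the whole frontier is new. Appendix A gives details.

### Inference

A confidence band for the fitted curve covers all relaxations at once. Researchers may therefore choose the relaxation after seeing the data. Theorem 2 gives a band that is valid in finite samples and allows continuous covariates. For closed models, closed relaxations and a compact covariate space, it is asymptotically sharp under every distribution.

## 2 Model and identification

### Setup

We observe $O=(Y,Z,W)$ with law $P$. Here $Z\in\{0,1\}$ is a treatment or instrument. The response $Y$ and covariates $W$ take values in Polish spaces $\mathcal Y$ and $\mathcal W$. The potential responses are $(Y_0,Y_1)$, and $Y=Y_Z$. Let $p(w)=\mathbb P(Z=1\mid W=w)$. A *model* is a set $R$ of triples $(y_0,y_1,w)$.

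**Assumption A1.**

1. $R$ is Borel, and $0<p(W)<1$ almost surely.
2. For every $(y,w)$ there are $y',y''$ such that $(y,y',w)\in R$ and $(y'',y,w)\in R$.

Part 2 says that no single observation refutes the model.

This setup includes incomplete models in which the distribution of a latent variable $U$ is unrestricted. Suppose that, at parameter $\theta$, the response lies in a nonempty set $\mathcal Y_\theta(U,Z,W)$. Then take

$$
R_\theta=\{(y_0,y_1,w): y_0\in\mathcal Y_\theta(u,0,w)\text{ and }y_1\in\mathcal Y_\theta(u,1,w)\text{ for some }u\}.
$$

### Relaxations of exogeneity

**Definition 1.** A *structure* is a joint law of $(Y_0,Y_1,e,Z,W)$ such that $(Y_Z,Z,W)\sim P$ and

$$
\mathbb P(Z=1\mid Y_0,Y_1,e,W)=e.
$$

Its *confounding law* is the law $\nu$ of $(W,e)$. Its *share of exceptions* is $\mathbb P((Y_0,Y_1,W)\notin R)$.

Any confounder $U$ with $Z\perp(Y_0,Y_1)\mid U,W$ gives a structure with $e=\mathbb P(Z=1\mid U,W)$. Exogeneity is the case $e=p(W)$. Call a law $\nu$ *compatible* if it has the observed marginal for $W$ and $\mathbb E_\nu[e\mid W]=p(W)$. Every confounding law is compatible.

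**Definition 2.** A *relaxation* is any set $\mathcal N$ of laws on $\mathcal W\times[0,1]$.

Examples include:

- $c$-dependence, $|e-p(W)|\le c$ (Masten and Poirier 2018);
- the odds ratio models of Rosenbaum (2002) and Tan (2006);
- divergence and variance bounds (Jin, Ren and Zhou 2022; Zhang and Zhao 2022; Huang and Pimentel 2025);
- bounds on the share of confounded units, in the spirit of Bonvini and Kennedy (2022).

For compatible $\nu$ and $\tau\in[0,1]$, define

$$
H_\nu(\tau\mid w)=\mathbb E_\nu[(e-\tau)_+\mid W=w].
$$

Write $\nu\succeq\nu'$ if $H_\nu\ge H_{\nu'}$ for almost every $w$. This is the conditional convex order. It says that $\nu$ is more informative about $Z$ in the sense of Blackwell (1953).

### Partial identification under every relaxation

**Definition 3.** A Borel function $m:\mathcal Y\times\{0,1\}\times\mathcal W\to[0,1]$ is *admissible* if

$$
m(y_1,1,w)\le m(y_0,0,w)\qquad\text{for all }(y_0,y_1,w)\in R.
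$$

Let $m^*$ minimize $\mathbb E[(Z-m(O))^2]$ over admissible $m$, and let $e^*=m^*(O)$.

Thus $e^*$ is the isotonic regression of $Z$ on the data, ordered by the model. Lemma 1 in Appendix B shows that it exists, is almost surely unique, and satisfies $\mathbb E[Z\mid e^*,W]=e^*$. Let $\nu^*$ be the law of $(W,e^*)$ and write $H^*=H_{\nu^*}$. For a function $\Delta$ on $[0,1]$, define

$$
\mathcal G(\Delta)=\sup_{0\le\tau<1}\frac{\Delta(\tau)_+}{1-\tau}+\sup_{0<\tau\le1}\frac{\Delta(\tau)_+}{\tau}.
$$

**Theorem 1 (The frontier).** Suppose A1 holds and $\nu$ is compatible. The infimum of the share of exceptions, over all structures with confounding law $\nu$, equals

$$
\mathrm{BF}(\nu)=\mathbb E\Big[\mathcal G\big(H^*(\cdot\mid W)-H_\nu(\cdot\mid W)\big)\Big]. \tag{1}
$$

It is attained if $R$ is closed. Hence the sharp lower bound under any relaxation $\mathcal N$ is

$$
\mathrm{BF}(\mathcal N)=\inf\{\mathrm{BF}(\nu):\nu\in\mathcal N\text{ compatible}\},\qquad \inf\emptyset=\infty .
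$$

To see the geometry, fix $w$. A *group* is a $[0,1]$-valued function $F$ of the latent variables. Its treated mass is $\mathbb E[Fe\mid w]$ and its control mass is $\mathbb E[F(1-e)\mid w]$. Define:

- $\gamma_\nu(u)$, the largest treated mass of a group with control mass at most $u$;
- $\gamma_\nu^{-1}(v)$, the smallest control mass of a group with treated mass at least $v$.

The curve $\gamma_\nu$ is an unnormalized ROC curve. By the Neyman–Pearson lemma,

$$
H_\nu(\tau)=\max_u\{(1-\tau)\gamma_\nu(u)-\tau u\}.
$$

The two suprema in (1) are therefore the largest vertical and horizontal distances by which $\gamma_{\nu^*}$ lies outside $\gamma_\nu$. The first counts treated exceptions and the second counts untreated ones.

### Breakdown frontiers

The conclusion that at least a share $\underline p$ of units lie outside $R$ holds under $\mathcal N$ exactly when $\mathrm{BF}(\mathcal N)\ge\underline p$.

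For structural parameters, suppose each $R_\theta$ is closed, and allow a share $t$ of units to violate the model. The sharp identified set at $(\nu,t)$ is

$$
\{\theta:\mathrm{BF}_\theta(\nu)\le t\}.
$$

So the conclusion $\theta\in\Theta_0$ survives exactly when $t<\mathrm{BF}_\theta(\nu)$ for every $\theta\notin\Theta_0$.

Although $\nu$ is infinite dimensional, only two numbers per covariate cell matter at the frontier. For measurable $a,b\ge0$, let $\nu_{a,b}$ be the compatible law with

$$
H_{\nu_{a,b}}(\tau\mid w)=\max\big\{(p(w)-\tau)_+,\ H^*(\tau\mid w)-(1-\tau)a(w),\ H^*(\tau\mid w)-\tau b(w)\big\}.
$$

**Corollary 1.** Suppose A1 holds, $R$ is closed, and $\nu$ is compatible.

1. The model can hold without exceptions under $\nu$ if and only if $\nu\succeq\nu^*$.
2. It can hold with a share of exceptions at most $t$ if and only if $\nu\succeq\nu_{a,b}$ for some $a,b$ with $\mathbb E[a(W)+b(W)]\le t$.
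3. Consider two studies with the same law of $(Z,W)$. Then $\mathrm{BF}_1(\mathcal N)\ge\mathrm{BF}_2(\mathcal N)$ for every $\mathcal N$ if and only if $\nu_1^*\succeq\nu_2^*$.

Suppose confounding is measured by $\mathbb E\,\psi(W,e)$ with $\psi(w,\cdot)$ convex. This covers mutual information and average $f$-divergences. The least confounding consistent with share $t$ is then the infimum of $\int\psi\,d\nu_{a,b}$ over the pairs in part 2. At $t=0$ it is $\mathbb E\,\psi(W,e^*)$. All such measures thus agree on the least confounded explanation of the data.

**Corollary 2 (Interval relaxations).** Suppose A1 holds. Let $\mathcal N$ require $\underline e(W)\le e\le\overline e(W)$, where $0<\underline e\le p\le\overline e<1$. Then

$$
\mathrm{BF}(\mathcal N)=\mathbb E\max\Big\{A+B,\ \frac{A}{\overline e},\ \frac{B}{1-\underline e}\Big\},
$$

where

$$
A=\frac{\mathbb E[(e^*-\overline e)_+\mid W]}{1-\overline e},\qquad
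B=\frac{\mathbb E[(\underline e-e^*)_+\mid W]}{\underline e}.
$$

For Rosenbaum's model, minimize the integrand over intervals that contain $p(w)$ and have odds ratio $\Gamma$.

Masten and Poirier (2020) impose their interval on $\mathbb P(Z=1\mid Y_0,W)$ and $\mathbb P(Z=1\mid Y_1,W)$ separately. Corollary 2 applies to their version too, because the lower bound in our proof uses only these two probabilities.

### Average effects and rank invariance

The same two gaps govern average effects, now integrated instead of maximized. Let $\mathcal Y=[0,1]$, and write

$$
u_y=\mathbb P(Z=0,Y>y\mid W),\qquad v_y=\mathbb P(Z=1,Y>y\mid W).
$$

**Proposition 1.** Suppose $0<p(W)<1$ and $\nu$ is compatible. Every structure with confounding law $\nu$ satisfies, for all $y\in[0,1)$,

$$
\mathbb P(Y_0>y\mid W)\le u_y+\gamma_\nu(u_y),\qquad
\mathbb P(Y_1>y\mid W)\ge v_y+\gamma_\nu^{-1}(v_y).
$$

One conditionally rank invariant structure attains all these bounds. In particular, the sharp lower bound on $\mathbb E(Y_1-Y_0)$ is

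$$
\mathbb E\int_0^1\Big\{[v_y-\gamma_\nu(u_y)]+[\gamma_\nu^{-1}(v_y)-u_y]\Big\}\,dy .
$$

That structure also minimizes every quantile treatment effect. Among conditionally rank invariant structures, it minimizes $\mathbb P(Y_1>Y_0)$.

## 3 Estimation and inference

**Assumption A2.** $O_1,\dots,O_N$ are i.i.d. with law $P$.

Let $m$ be any admissible function, either fixed or fitted on independent data. For the share who benefit, $m$ can be any prediction of $Z$ from $(Y,W)$ that is nondecreasing in $Y$. Partition $\mathcal W$ into $K$ fixed Borel cells $D$, and put $\varepsilon=\sqrt{2\log(2/\alpha)/N}$. Define

$$
\widehat H_D(\tau)=\max_{r\in\mathbb R}\frac1N\sum_{i=1}^N(Z_i-\tau)\,\mathbf 1\{W_i\in D,\ m(O_i)>r\},
$$

$$
H_{\nu,D}(\tau)=\int\mathbf 1_D(w)(e-\tau)_+\,d\nu,
\qquad
\widehat{\mathrm{LB}}(\nu)=\sum_D\mathcal G\big(\widehat H_D-\varepsilon-H_{\nu,D}\big).
$$

Call $\nu$ *plausible* if, in every cell, $\int\mathbf 1_De\,d\nu$ and $\int\mathbf 1_D(1-e)\,d\nu$ are within $\varepsilon$ of the sample frequencies of $\{W\in D,Z=1\}$ and $\{W\in D,Z=0\}$, respectively. Let $\widehat{\mathrm{LB}}(\mathcal N)$ be the infimum of $\widehat{\mathrm{LB}}(\nu)$ over plausible $\nu\in\mathcal N$.

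**Theorem 2.** Suppose A1 and A2 hold.

1. *(Coverage.)* For every $N$ and $P$,
$$
\mathbb P\big(\widehat{\mathrm{LB}}(\mathcal N)\le\mathrm{BF}(\mathcal N)\text{ for every relaxation }\mathcal N\big)\ge1-\alpha .
$$

2. *(Sharpness.)* Let $R$ be closed and $\mathcal W$ compact. Let the largest cell diameter tend to zero, with $K_N\sqrt{\log N/N}\to0$. If $m_N\to m^*$ in $L^1(P)$ almost surely, then almost surely
$$
\liminf_N\widehat{\mathrm{LB}}(\mathcal N)\ge\mathrm{BF}(\mathcal N)\quad\text{for every weakly closed }\mathcal N .
$$
One fitting rule, using $N$ auxiliary observations, achieves this for every $P$.

3. *(Rate.)* Let $\mathcal Y=\mathbb R$ and $R_x=\{y_1-y_0\le x\}$. Let $\mathcal W$ be finite, with singleton cells, and take $m$ to be the logistic function of $Y-xZ$. With probability at least $1-\alpha$,
$$
0\le\mathrm{BF}_x(\nu)-\widehat{\mathrm{LB}}_x(\nu)\le4K\varepsilon/\eta
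$$
for all $x\in\mathbb R$, all $\eta>0$, and all compatible $\nu$ with $\eta\le e\le1-\eta$.

The bound needs no grid of sensitivity parameters and no bootstrap step size. A poor choice of $m$ or of the cells costs power but not coverage.

With continuous covariates, closedness is a real restriction. It holds for $c$-dependence when the propensity score is confined to a compact set of continuous functions, such as a Hölder ball. For a relaxation that is not closed, coverage still holds, and part 2 applies to its closure.

## 4 Illustrations

### The share who benefit

For $R_x=\{y_1-y_0\le x\}$, the proof of Theorem 2 shows that

$$
H^*(\tau\mid w)=\sup_{r\in[-\infty,\infty]}\mathbb E[(Z-\tau)\mathbf 1\{Y-xZ>r\}\mid W=w]. \tag{2}
$$

So $\gamma_{\nu^*}$ is the least concave majorant of an ordinary ROC plot. Under exogeneity, (1) reduces to the conditional Makarov (1982) bound.

Suppose $p=1/2$, $Y\mid Z=z\sim N(\mu z,1)$ with $\mu>0$, and there are no covariates. Under $c$-dependence with $c<1/2$, put $\Lambda=(1+2c)/(1-2c)$. Corollary 2 gives the sharp bound

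$$
\mathbb P(Y_1>Y_0)\ge\Phi\Big(\frac\mu2-\frac{\log\Lambda}\mu\Big)-\Lambda\,\Phi\Big(-\frac\mu2-\frac{\log\Lambda}\mu\Big).
$$

At $\mu=1$ and $c=0.2$ this equals $0.157$. Theorem 1 of Masten and Poirier (2020), with no restriction on the copula, gives $0.112$. Their bound is valid but not sharp here. It uses one outcome threshold, while the two gaps peak at different thresholds.

Now suppose instead that the confounder satisfies $U\mid Z=z\sim N(\kappa z,1)$ with $0<\kappa\le\mu$. Its odds ratios are unbounded, so no interval relaxation applies. Theorem 1 gives the sharp bound $2\Phi((\mu-\kappa)/2)-1$.

### Instrument validity

Let the response be $Y=(X,S)$, a binary treatment and an outcome. Under monotonicity and exclusion, $R$ consists of the pairs with $(x_0,x_1)=(0,1)$ and the pairs with $(x_0,s_0)=(x_1,s_1)$. Let $r=\mathbb P(Z=1\mid X,S,W)$. Then

$$
e^*=X\min\{r,k(W)\}+(1-X)\max\{r,k(W)\}, \tag{3}
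$$

where $k(W)$ is chosen so that $\mathbb E[e^*\mid W]=p(W)$.

Theorem 1 now gives the smallest share of units who are defiers or violate exclusion, for any confounding of the instrument. The inequalities tested by Kitagawa (2015) say exactly that $e^*=p(W)$.

## 5 Conclusion

### Summary

With a binary treatment or instrument, one isotonic regression determines the breakdown frontier for every restriction on the latent propensity score. A study can report this one curve and its confidence band. Each reader can then apply the relaxation they find most credible.

### Other models and other relaxations

We do not cover relaxations that also limit how strongly the confounder affects outcomes. We cover rank invariance and unrestricted dependence, but not the intermediate copula mixtures of Masten and Poirier (2020).

Corollary 1 cannot be extended to three treatment values. Let $Z$ be uniform on $\{1,2,3\}$, let $Y=\mathbf 1\{Z=2\}$, and impose $Y_1\ge Y_2\ge Y_3$ with binary outcomes. Give the units with $Z=1$ the type $(0,0,0)$, and those with $Z=2$ the type $(1,1,0)$. The units with $Z=3$ can all be given either type. So their latent distribution can equal that of either other group.

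A structure less informative than both of these would have the same latent distribution in all three groups. This is impossible, because $Y_1=0$ when $Z=1$ and $Y_1=1$ when $Z=2$. With three values, the least confounded explanation can therefore depend on how confounding is measured.

## Appendix A Related literature

Breakdown points and shares of exceptions come from Horowitz and Manski (1995). Kline and Santos (2013) study inference on breakdown points.

The closest econometric paper is Masten, Poirier and Ren (2025). They obtain sharp bounds for many parameters, including the distribution of treatment effects, under interval relaxations with scalar outcomes. That case of Corollary 2 overlaps with their results. Theorem 1 allows any confounding law and general response spaces and restrictions. Diegert, Masten and Poirier (2026), Picchetti (2026), and Olivas-Martinez and Tchetgen Tchetgen (2026) relax exogeneity in particular instrumental variable models. Proposition 1 extends a rearrangement argument familiar from Masten and Poirier (2018) and Dorn and Guo (2023).

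Under exact exogeneity, Theorem 1 reduces to the marginal duality of Strassen (1965) and Kellerer (1984). Duality of this kind underlies the sharp characterizations of Galichon and Henry (2011), Beresteanu, Molchanov and Molinari (2011), and Chesher and Rosen (2017).

The existence of a least confounded structure, Corollary 1(1), has close mathematical predecessors:

- Huber and Strassen (1973) prove that two alternating capacities have a pair of measures that is least favorable for all testing problems. Kaido and Zhang (2019) use this to construct tests in incomplete models.
- Chan and Xue (2024), building on Fujishige (1980), show that on a finite bipartite graph one pair of edge distributions minimizes every divergence that obeys data processing. Chan (2026) treats measurable relations.
- Barlow and Brunk (1972) show that isotonic regression solves many convex problems at once.

Lemma 2 below is a version of these results, and we prove it for completeness. The step from that lemma to formula (1) is the contribution of Theorem 1.

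Comparing dependence through whole ROC curves follows Blackwell (1953) and Dong, Roth and Su (2022). Obtaining valid bounds from a dual solution fitted on separate data follows Ji, Lei and Spector (2023).

## Appendix B Proofs

We use three published results.

**(K)** (Kellerer 1984.) Let $\lambda_0,\lambda_1$ be finite measures of equal mass on a Polish space $\mathcal X$, and let $E\subset\mathcal X^2$ be Borel. The supremum of $\pi(E)$ over couplings $\pi$ equals the infimum of $\lambda_0(B)+\lambda_1(A)$ over Borel sets with $E\subset(B\times\mathcal X)\cup(\mathcal X\times A)$. If $E$ is closed, the supremum is attained, by weak compactness.

**(S)** (Strassen 1965; Leskelä and Vihola 2017, Theorem 1.3.) Two probability kernels into $[0,1]$ that are pointwise in convex order have a measurable martingale coupling.

**(M)** (Massart 1990.) For $N$ i.i.d. real observations, $\mathbb P(\sup|\widehat F-F|>\lambda)\le2\exp(-2N\lambda^2)$.

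Throughout, $\mathcal X=\mathcal Y\times\mathcal W$ and $E=\{((y_0,w),(y_1,w)):(y_0,y_1,w)\in R\}$.

### Proofs for section 2

**Lemma 1.** The regression $e^*$ exists and is almost surely unique. Moreover, $\mathbb E[Z\mid e^*,W]=e^*$ and

$$
\mathbb E[(Z-e^*)m(O)]\le0\quad\text{for every admissible }m. \tag{4}
$$

*Proof.* Admissibility is preserved by convex combinations and by pointwise upper limits. So the admissible functions form a closed convex subset of $L^2(P)$. The projection of $Z$ on this set exists, is unique, and is characterized by

$$
\mathbb E[(Z-e^*)(m(O)-e^*)]\le0\quad\text{for every admissible }m. \tag{5}
$$

Let $\omega$ be a bounded Borel function of $w$. Let $\varphi$ be Lipschitz with $\varphi(0)=\varphi(1)=0$. For small $|h|$, the map $s\mapsto s+h\omega(w)\varphi(s)$ is nondecreasing and fixes $0$ and $1$. Hence $m^*+h\omega\varphi(m^*)$ is admissible, and (5) gives $\mathbb E[(Z-e^*)\omega(W)\varphi(e^*)]=0$. Thus $\mathbb E[Z\mid e^*,W]=e^*$ on $\{0<e^*<1\}$.

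Taking $m=0$ in (5) now gives $Z=1$ on $\{e^*=1\}$. Taking $m=1$ gives $Z=0$ on $\{e^*=0\}$. This proves the conditional mean identity. In particular $\mathbb E[(Z-e^*)e^*]=0$, so (5) becomes (4). ∎

**Lemma 2.** For every $\delta>0$ there is a structure with no exceptions and $\mathbb E|e-e^*|\le4\delta$. If $R$ is closed, one can take $\delta=0$.

*Proof.* Let $P_z=\mathbb P((Y,W)\in\cdot\,,Z=z)$ and $s_z(y,w)=m^*(y,z,w)$. Define

$$
\lambda_1=(1-s_1)P_1,\qquad\lambda_0=s_0P_0 .
$$

Since $\mathbb E(Z-e^*)=0$, these measures have the same mass $M$. Since $\mathbb E[(Z-e^*)e^*]=0$, we also have $\int s_1\,d\lambda_1=\int s_0\,d\lambda_0$.

Suppose $E\subset(B\times\mathcal X)\cup(\mathcal X\times A)$. The function equal to $\mathbf 1_{A^c}$ when $z=1$ and to $\mathbf 1_B$ when $z=0$ is admissible. So (4) gives $\lambda_1(A^c)\le\lambda_0(B)$, that is, $\lambda_0(B)+\lambda_1(A)\ge M$.

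By (K), there is a measure $\pi$ on $E$ with mass at least $M-\delta$ and marginals $\pi_z\le\lambda_z$. If $R$ is closed, $\delta=0$ is allowed. Under $\pi$ we have $s_0>0$, $s_1<1$ and $g:=s_0-s_1\ge0$. Also

$$
\int g\,d\pi\le\int s_0\,d\lambda_0-\int s_1\,d\lambda_1+\delta=\delta .
$$

Build a population from three parts.

- Give the types in $E$ treated mass $\pi/(1-s_1)$ and control mass $\pi/s_0$. Their propensity is $e=s_0/(1+g)$.
- Give the remaining treated mass, $P_1-\pi_1/(1-s_1)$, propensity $e=1$.
- Give the remaining control mass, $P_0-\pi_0/s_0$, propensity $e=0$.

In the last two parts, choose the unobserved response so that the unit lies in $R$. This is possible by A1 and the Jankov–von Neumann selection theorem. The result reproduces $P$ and has no exceptions.

In the first part,

$$
\frac{e-s_1}{1-s_1}=\frac{s_0-e}{s_0}=\frac g{1+g}.
$$

That part therefore contributes at most $2\delta$ to $\mathbb E|e-e^*|$. Each other part contributes $M-\pi(E)\le\delta$. ∎

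**Lemma 3.** Suppose a structure has confounding law $\nu'$, and $\nu\succeq\nu'$. Then some structure with confounding law $\nu$ has the same law of $(Y_0,Y_1,Z,W)$.

*Proof.* Call the original propensity $e'$. By (S), draw $e$ given $(e',W)$, independently of $(Y_0,Y_1)$, so that $(W,e)\sim\nu$ and $\mathbb E[e\mid e',W]=e'$. Redraw $Z$ as Bernoulli$(e)$. Then $\mathbb P(Z=1\mid Y_0,Y_1,e',W)=e'$, as before. ∎

**Proof of Theorem 1.**

*Step 1: the lower bound.* Take a structure with confounding law $\nu$, and let $T$ indicate an exception. Put

$$
I_z=\mathbf 1\{m^*(Y_z,z,W)>\tau\},\qquad I=I_Z=\mathbf 1\{e^*>\tau\}.
$$

Admissibility gives $I_1\le I_0+T$. Checking $Z=0$ and $Z=1$ separately,

$$
(Z-\tau)I\le(Z-\tau)I_0+(1-\tau)ZT,
$$

$$
(Z-\tau)I\le(Z-\tau)I_1+\tau(1-Z)T .
$$

Lemma 1 gives $\mathbb E[(Z-\tau)I\mid W]=H^*(\tau\mid W)$. Also

$$
\mathbb E[(Z-\tau)I_z\mid W]=\mathbb E[(e-\tau)I_z\mid W]\le H_\nu(\tau\mid W).
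$$

Therefore

$$
H^*-H_\nu\le(1-\tau)\,\mathbb E[ZT\mid W],\qquad H^*-H_\nu\le\tau\,\mathbb E[(1-Z)T\mid W].
$$

These hold almost surely for rational $\tau$, and then for all $\tau$ by continuity. Adding the two resulting bounds gives $\mathbb ET\ge\mathrm{BF}(\nu)$.

*Step 2: two inequalities.* Take any structure without exceptions, with confounding law $\nu^\circ$. Fix $w$ and suppress it. Write $H=H_\nu$, $H^\circ=H_{\nu^\circ}$ and $\Delta=(H^\circ-H)_+$. Define

$$
a=\sup_{\sigma<1}\frac{\Delta(\sigma)}{1-\sigma},\qquad b=\sup_{\sigma>0}\frac{\Delta(\sigma)}\sigma,\qquad d(\tau)=(1-\tau)a-\tau b .
$$

Both numbers are finite, since $\Delta$ is Lipschitz and vanishes at $0$ and $1$. We claim that

$$
d(\tau)\le H(\tau),\qquad p-\tau-d(\tau)\le H(\tau). \tag{6}
$$

Let $\sigma<1$. If $\sigma\le\tau$, then

$$
\frac{1-\tau}{1-\sigma}\Delta(\sigma)\le\sigma b\le\tau b .
$$

If $\sigma>\tau$, then convexity of $H^\circ$ and $H^\circ(1)=0$ give

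$$
\frac{1-\tau}{1-\sigma}\Delta(\sigma)\le\frac{1-\tau}{1-\sigma}H^\circ(\sigma)\le H^\circ(\tau)\le H(\tau)+\tau b .
$$

Taking the supremum over $\sigma$ proves the first inequality in (6).

Now replace $e$ by $1-e$ and $\tau$ by $1-\tau$. This exchanges $a$ and $b$, and replaces $H(\tau)$ by $\mathbb E_\nu(\tau-e)_+=H(\tau)-(p-\tau)$. The same argument therefore proves the second inequality. At $\tau=0$ and $\tau=1$, (6) gives $a\le p$ and $b\le1-p$.

*Step 3: construction.* Let

$$
J(\tau)=\max\{0,\ H^\circ(\tau)-(1-\tau)a,\ p-\tau-d(\tau)\}.
$$

This function is convex, with $J(0)=p-a$ and $J(1)=0$. Its third term is the line $(p-a)-\tau(1-a-b)$. Extend $J$ by this line for $\tau<0$ and by zero for $\tau>1$. The extension is convex. Its second derivative is a measure $\xi$ on $[0,1]$ with mass $1-a-b$, first moment $p-a$, and $\int(e-\tau)_+\,d\xi=J(\tau)$.

Define two conditional laws, each with mean $p$ and each measurable in $w$:

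$$
\nu'=\xi+a\delta_1+b\delta_0,\qquad\nu''=\xi+(a+b)\delta_{a/(a+b)} .
$$

Here $\delta_s$ is the point mass at $s$, and the last term is zero if $a+b=0$.

We have $H_{\nu'}=J+(1-\tau)a\ge H^\circ$. By Lemma 3, some structure without exceptions has confounding law $\nu'$.

In that structure, remove at random a mass $a$ of the units with $e=1$ and a mass $b$ of the units with $e=0$. Replace them by one group of mass $a+b$ with propensity $a/(a+b)$. In this group, draw $Y_1$ from the law of the removed treated responses. Independently, draw $Y_0$ from the law of the removed control responses. If either removed mass is zero, choose the corresponding law arbitrarily.

The observed law is unchanged. The confounding law is now $\nu''$, and only the new group can contain exceptions. Finally,

$$
H_{\nu''}=J+d_+=\max\{0,\ d,\ H^\circ-(1-\tau)a,\ H^\circ-\tau b,\ p-\tau-d,\ p-\tau\}.
$$

Each term is at most $H$, by (6), the definitions of $a$ and $b$, and Jensen's inequality. So $\nu\succeq\nu''$. Lemma 3 gives a structure with confounding law $\nu$ and share of exceptions at most $\mathbb E[a(W)+b(W)]$.

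*Step 4: conclusion.* If $R$ is closed, Lemma 2 allows $H^\circ=H^*$. The share in Step 3 is then at most $\mathrm{BF}(\nu)$, and Step 1 gives equality.

Otherwise use Lemma 2 with $\delta>0$. Let $\rho=\mathbb E[|e-e^*|\mid W]$, so that $|H^\circ-H^*|\le\rho$. Let $a^*$ be the value of $a$ computed from $H^*$.

Both $H^\circ(\tau)/(1-\tau)$ and $f(\tau)=H^*(\tau)/(1-\tau)$ are nonincreasing and lie in $[0,1]$. Fix $\sigma<1$ and treat $\tau\le\sigma$ and $\tau>\sigma$ separately. This gives

$$
a\le a^*+\frac\rho{1-\sigma}+f(\sigma)-f(1-).
$$

Take expectations, let $\delta\to0$, and then let $\sigma\to1$. By dominated convergence, $\limsup_{\delta\to0}\mathbb Ea\le\mathbb Ea^*$. The argument for $b$ is symmetric. ∎

**Proof of Corollary 1.** The function defining $\nu_{a,b}$ is convex, dominates $(p-\tau)_+$, and equals $p$ at $0$ and $0$ at $1$. As in Step 3, it defines a compatible law.

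Now $\nu\succeq\nu_{a,b}$ exactly when $H^*-H_\nu\le\min\{(1-\tau)a,\tau b\}$ for all $\tau$. Parts 1 and 2 follow from (1). In part 3, sufficiency follows because $\mathcal G$ is monotone. For necessity, take $\mathcal N=\{\nu_1^*\}$ and use part 1. ∎

**Proof of Corollary 2.** The compatible law $\nu$ on the two points $\{\underline e,\overline e\}$ dominates every other compatible law in $\mathcal N$. So it minimizes (1). Let $\Delta=H^*-H_\nu$ and consider the ratios $\Delta/\tau$ and $\Delta/(1-\tau)$.

- On $[0,\underline e]$, $\Delta=\mathbb E[(\tau-e^*)_+\mid W]$, and both ratios are nondecreasing.
- On $[\overline e,1]$, $\Delta=H^*$, and both ratios are nonincreasing.
- On $[\underline e,\overline e]$, $\Delta$ is convex, so both ratios are largest at an endpoint.

Hence

$$
\mathcal G(\Delta)=\max\Big\{A,\frac{\underline eB}{1-\underline e}\Big\}+\max\Big\{B,\frac{(1-\overline e)A}{\overline e}\Big\}.
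$$

Since $\underline e\le\overline e$, the second entries cannot both strictly exceed the first entries. The three remaining sums give the formula. ∎

**Proof of Proposition 1.** Fix $w$. The group $\{Y_0>y\}$ has control mass $u_y$, and the group $\{Y_1>y\}$ has treated mass $v_y$. The bounds follow from the definitions of $\gamma_\nu$ and $\gamma_\nu^{-1}$.

For attainment, let $V$ be uniform on $[0,1]$, and let $e=q(V)$, where $q$ is the conditional quantile function of $e$ under $\nu$. Draw $Z$ as Bernoulli$(e)$. Let $G_z$ be the continuous cdf of $V$ given $Z=z$. Let $Q_z$ be the observed quantile function of $Y$ given $Z=z$.

Set $Y_z=Q_z(G_z(V))$, except that $Y_1=0$ where $e=0$ and $Y_0=1$ where $e=1$. This reproduces $P$, and both responses are nondecreasing in $V$.

The group $\{Y_0>y\}$ is an upper interval of $V$ that contains $\{e=1\}$. The group $\{Y_1>y\}$ is an upper interval that avoids $\{e=0\}$. By the Neyman–Pearson lemma, these groups attain $\gamma_\nu$ and $\gamma_\nu^{-1}$, respectively. Integrating over $y$ gives the bound on the average effect. ∎

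### Proofs for sections 3 and 4

**Proof of Theorem 2.**

*Part 1.* Condition on $m$. Number the pairs $(D,z)$ by $j=1,\dots,2K$, and map each observation to the real number $2j+m(O)$. Each set $\{W\in D,Z=z,m>r\}$ is the preimage of an interval. By (M), with probability at least $1-\alpha$, all these sets have sample frequency within $\varepsilon$ of their probability.

On this event every compatible $\nu$ is plausible. The indicator $I=\mathbf 1\{W\in D,m>r\}$ is admissible, so (4) gives

$$
\mathbb E[(Z-\tau)I]\le\mathbb E[(e^*-\tau)I]\le\mathbb E[\mathbf 1_D(W)H^*(\tau\mid W)].
$$

The sampling error in the left side is at most $(1-\tau)\varepsilon+\tau\varepsilon=\varepsilon$. Hence, for compatible $\nu$,

$$
\widehat H_D-\varepsilon-H_{\nu,D}\le\mathbb E[\mathbf 1_D(W)(H^*-H_\nu)(\tau\mid W)].
$$

Apply $\mathcal G$, move the suprema inside the expectation, and sum over $D$. This gives $\widehat{\mathrm{LB}}(\nu)\le\mathrm{BF}(\nu)$ for all compatible $\nu$.

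*Part 2.* By (M) and the Borel–Cantelli lemma, almost surely the frequency errors above are eventually at most $2\sqrt{\log N/N}$. Their sum over cells then tends to zero. Work on this event.

Let $\mathcal N$ be closed and let $t>\liminf\widehat{\mathrm{LB}}(\mathcal N)$. Along a subsequence there are plausible $\nu_N\in\mathcal N$ with $\widehat{\mathrm{LB}}(\nu_N)\le t$. For each cell, place the two suprema in $\mathcal G$ as point masses at one point of that cell. This defines measures $A_N$ and $B_N$ on $\mathcal W$ with total mass at most $t$. By compactness, pass to weak limits $\nu\in\mathcal N$, $A$ and $B$.

Let $\omega\ge0$ be continuous on $\mathcal W$. It is uniformly approximated by functions that are constant on cells. Plausibility therefore gives

$$
\int\omega e\,d\nu=\mathbb E[\omega Z],\qquad\int\omega(1-e)\,d\nu=\mathbb E[\omega(1-Z)].
$$

So $\nu$ is compatible.

Let $\tau\in(0,1)$ satisfy $\mathbb P(e^*=\tau)=0$, and take $r=\tau$ in $\widehat H_D$. Since $\mathbf 1\{m_N>\tau\}\to\mathbf 1\{e^*>\tau\}$ in $L^1(P)$,

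$$
\mathbb E[\omega(W)(H^*-H_\nu)(\tau\mid W)]\le\min\Big\{(1-\tau)\int\omega\,dA,\ \tau\int\omega\,dB\Big\}.
$$

This holds for all such $\omega$ and for a countable dense set of $\tau$. So the two suprema in (1) are bounded by the densities of the absolutely continuous parts of $A$ and $B$ with respect to the law of $W$. Hence $\mathrm{BF}(\mathcal N)\le\mathrm{BF}(\nu)\le t$.

It remains to give a fitting rule. An admissible indicator equals $\mathbf 1_{C_1}$ when $z=1$ and $1-\mathbf 1_{C_0}$ when $z=0$, where $(C_0\times C_1)\cap E=\emptyset$. Approximate $C_0$ and $C_1$ from inside by compact sets. Since $E$ is closed, these can be enlarged to finite unions of sets from a fixed countable base. The enlargement can keep the product disjoint from $E$ and add arbitrarily little probability.

The resulting countable family is therefore dense among admissible indicators, for every $P$. Every admissible function is a uniform limit of averages of the indicators of its upper level sets. So finite averages from the family are dense among admissible functions in $L^2(P)$.

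Enumerate these averages. Let $m_N$ minimize the auxiliary sample's squared error among the first $N$. By Hoeffding's inequality and a union bound, its excess risk tends to zero almost surely. By (5), the excess risk is at least $\|m_N-m^*\|_2^2$.

*Part 3.* We first prove (2). Each set $\{Y-xZ>r\}$ has an admissible indicator, also after intersection with any event in $W$. So (4) gives "$\ge$".

For the reverse inequality, fix $w$ and let $r=\inf\{y-x:m^*(y,1,w)>\tau\}$. By admissibility, $(Z-\tau)\mathbf 1\{e^*>\tau\}$ is at most $(Z-\tau)\mathbf 1\{Y-xZ\ge r\}$ if the infimum is attained. If it is not attained, the same holds with $>$ in place of $\ge$. Sets of the first kind are limits of sets of the second kind. This proves (2).

Now apply (M) as in part 1, using the logistic function of $Y$. With probability at least $1-\alpha$, all sets $\{W=w,Z=z,Y>r\}$ have frequency error at most $\varepsilon$. This one event serves every $x$. By (2), on this event

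$$
\big|\widehat H_{\{w\}}-\mathbb P(W=w)H^*(\cdot\mid w)\big|\le\varepsilon .
$$

If $\eta\le e\le1-\eta$, the monotonicity used for Corollary 2 shows that both suprema in (1) are attained on $[\eta,1-\eta]$. Each of the $2K$ suprema therefore loses at most $2\varepsilon/\eta$. ∎

**Verification of (3).** A suitable $k(w)$ exists by the intermediate value theorem, and (3) is admissible. Since $e^*=k$ wherever $e^*\ne r$,

$$
\mathbb E[(Z-e^*)e^*]=\mathbb E[k(W)(r-e^*)]=0 .
$$

Let $m$ be admissible and fix $w$. Let $h$ be the supremum of $m$ over observations with $X=1$ and $Z=1$. Admissibility gives $m\ge h$ on observations with $X=0$ and $Z=0$. It also gives $m(y,1,w)\le m(y,0,w)$ for all $y$.

Moreover, $r\ge e^*$ when $X=1$, and $r\le e^*$ when $X=0$. In both cases,

$$
\mathbb E[(Z-e^*)m\mid X,S,W]\le(r-e^*)h .
$$

The right side has mean zero given $W$. Hence (5) holds, and (3) is the isotonic regression. ∎
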